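\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newenvironment{Proof}[1]{\par\medskip\noindent{\it #1}}{\hfill\mbox{$\Box$}\par\medskip}

\begin{document}

\title{Hadamard's inequality for the sparse resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Hadamard's inequality for the determinant holds, with no extra
constant, for the resultant of $n+1$ Laurent polynomials with an arbitrary
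common support, and we determine the cases of equality.
We also prove an arithmetic B\'ezout inequality with $L^2$-norms in place of
sup-norms, whose constant is optimal and bounded independently of the dimension.
\end{abstract}

\maketitle

\setcounter{section}{1}

Fix $n\ge 1$ and a finite set $\cA\subset\Z^n$. After a change of lattice we may
suppose that the differences of its elements generate $\Z^n$. Put
$Q:=\Conv(\cA)$, and write $\Vol(Q)$ for $n!$ times the Euclidean volume of $Q$.
The {\em sparse resultant} $\Res_\cA\in\Z[U_0,\dots,U_n]$ is the primitive Chow
form of the projective toric variety $X_\cA$. It is homogeneous of degree
$\Vol(Q)$ in each group of variables $U_i=(U_{ia})_{a\in\cA}$. It vanishes at
$(f_0,\dots,f_n)\in(\C^\cA)^{n+1}$ exactly when the Laurent polynomials
$f_i=\sum_a f_{ia}\,x^a$ have a common zero in $X_\cA$, see
\cite[Ch.~8]{GKZ}. Special cases are the determinant and the Macaulay resultant
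of $n+1$ forms of the same degree.

The size of the resultant governs the size of the numbers produced by
elimination. The standard estimate for it is due to Sombra, who proved in
\cite{Som04} that
\begin{equation}\label{l1}
|\Res_\cA(f_0,\dots,f_n)|\le\prod_{i=0}^n\|f_i\|_1^{\Vol(Q)},
\end{equation}
along with the analogous bound for mixed supports. See
\cite[Prop.~3.15]{DS} for an extension, and \cite[Sec.~10]{HHLQ} for estimates
in the language of tensors. For the determinant, (\ref{l1}) is the bound
obtained by expanding in monomials, and Hadamard's inequality improves it by
replacing the $\ell_1$-norm with the Euclidean norm
$\|f_i\|_2:=(\sum_a|f_{ia}|^2)^{1/2}$.

\smallskip

Our main result says that this can be done for every support.

\begin{thm}\label{main}
For all $f_0,\dots,f_n\in\C^\cA$,
$$
|\Res_\cA(f_0,\dots,f_n)|\ \le\ \prod_{i=0}^n\|f_i\|_2^{\Vol(Q)} .
$$
If no $f_i$ is zero, equality holds if and only if $Q$ is a simplex and the
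$f_i$ are pairwise orthogonal linear combinations of the monomials at its
vertices.
\end{thm}

A linear substitution $M$ on the $f_i$ multiplies the resultant by
$\det(M)^{\Vol(Q)}$. So an equivalent form of the inequality is
$$
|\Res_\cA(f_0,\dots,f_n)|^2\le\det\big(\langle f_i,f_j\rangle\big)_{i,j}^{\Vol(Q)},
$$
that is, {\em the Chow form of $X_\cA$ has sup-norm at most $1$ on the
Grassmannian}. The cases of equality show that no $\ell_p$-norm with $p>2$ can
be used.

When the resultant is the determinant of a Sylvester type matrix, for instance
if $n=1$ or in the multigraded cases of \cite{SZ}, the inequality follows from
Hadamard's. Such formulas are available for very few supports. In general one
only has a quotient of determinants \cite{DJS}, to which Hadamard's inequality
does not apply. To our knowledge, Theorem~\ref{main} is new already for three
ternary forms of degree $d\ge2$.

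\smallskip

Here are two arithmetic consequences. For a polynomial $g$, let $h(g)$ be the
logarithm of the largest modulus of a coefficient and let $m(g)$ be its
logarithmic Mahler measure.

\begin{cor}\label{height}
The coefficient of $\prod_{i,a}U_{ia}^{\alpha_{ia}}$ in $\Res_\cA$ has modulus at
most $\prod_{\alpha_{ia}>0}(\Vol(Q)/\alpha_{ia})^{\alpha_{ia}/2}$. Moreover
\begin{align*}
h(\Res_\cA)&\le\frac{n+1}{2}\,\Vol(Q)\,\log\min\{\#\cA,\Vol(Q)\},\\
m(\Res_\cA)&\le\frac{n+1}{2}\,\Vol(Q)\,\log(\#\cA).
\end{align*}
\end{cor}

For unmixed supports, this divides by $2$ both main bounds of \cite{Som04},
without introducing any error term. The second consequence extends Landau's
inequality $m(f)\le\log\|f\|_2$ to systems of equations. Let $\widehat h$ be the
Weil height of algebraic numbers, and let $\pi:\R^n\to\R^{n-1}$ forget the last
coordinate.

\begin{cor}\label{roots}
Let $n\ge2$. Suppose that $f_1,\dots,f_n\in\Z^\cA$ have $\Vol(Q)$ isolated common
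zeros $\xi$ in $(\C^\times)^n$, counted with their multiplicities $m_\xi$. Then
$$
\sum_\xi m_\xi\,\widehat h(\xi_n)\le\Vol(\pi(Q))\,\sum_{i=1}^n\log\|f_i\|_2 .
$$
\end{cor}

The arithmetic Bernstein--Kushnirenko inequality of \cite{MS} gives this with
$\ell_1$-norms, and needs no assumption on the number of zeros.

\medskip

For polynomials of different degrees we obtain Hadamard's inequality up to an
absolute constant. Set
$$
\kappa_n:=\log(n+1)-\sum_{j=2}^{n+1}\frac1j\qquad(n\ge0).
$$
This sequence increases from $0$ to $1-\gamma=0.4227\dots$, where $\gamma$ is
Euler's constant.

\begin{thm}\label{degrees}
Let $d_0,\dots,d_n$ be positive integers and let $\cA_i\subset\Z^n$ be finite sets
with $\Conv(\cA_i)=d_i\,Q$, whose sum affinely generates $\Z^n$. Let
$D_i:=\Vol(Q)\prod_{j\ne i}d_j$ be the degree of the mixed resultant in the
variables $U_i$. Then, for $f_i\in\C^{\cA_i}$,
$$
|\Res_{\cA_0,\dots,\cA_n}(f_0,\dots,f_n)|\le
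\prod_{i=0}^n\big(e^{\kappa_n/2}\,\|f_i\|_2\big)^{D_i}\le
\prod_{i=0}^n\big(1.24\,\|f_i\|_2\big)^{D_i}.
$$
\end{thm}

This covers all Macaulay resultants, in any number of variables. The inequality
behind it is not specific to toric varieties. Call a metric on a line bundle
{\em semipositive} if it is a uniform limit of smooth metrics with nonnegative
curvature. Choose such a metric on $\cO(1)$ over $\P^M(\C)$, invariant under
conjugation, for example the Fubini--Study or the Weil metric. Together with the
standard model over $\Z$, it defines a height $h$ for the cycles of $\P^M_\Q$
\cite{BGS}, \cite[Ch.~1]{BPS}; the empty cycle has height $0$. For a subvariety
$X$ of dimension $n$ and a form $f$, set
$$
\|f\|_{L^2(X)}^2:=\frac1{\deg X}\int_{X(\C)}\|f\|^2\,c_1(\cO(1))^n .
$$

\begin{thm}\label{bezout}
Let $X\subset\P^M_\Q$ be a subvariety of dimension $n$ and let $1\le r\le n+1$. Let
$f_1,\dots,f_r$ be forms with integer coefficients, of positive degrees
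$d_1,\dots,d_r$, whose divisors meet $X$ properly. Then
$$
\frac{h(X\cdot\dv f_1\cdots\dv f_r)}{d_1\cdots d_r}\le
h(X)+\deg X\,\sum_{i=1}^r\frac1{d_i}
\Big(\log\|f_i\|_{L^2(X)}+\frac{\kappa_{r-1}}2\Big).
$$
For no value of $r$ can the constant $\kappa_{r-1}$ be lowered.
\end{thm}

The classical proof of the arithmetic B\'ezout inequality \cite{BGS} cuts by one
hypersurface at a time. The measure changes at each step, which forces one to
use sup-norms from the second step on. Theorem~\ref{bezout} uses only the measure
of $X$, at a cost of less than $0.22$ added to each logarithmic norm.

\medskip

The three theorems rest on two lemmas. To state them we recall some facts on
local heights from \cite{BPS}.

Let $X$ be an irreducible complex projective variety of dimension $n$. Let
$L_0,\dots,L_n$ be line bundles with semipositive metrics, and let $s_i$ be
rational sections of the $L_i$ whose divisors meet properly. Set
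$$
[s_0,\dots,s_n]:=\sum_{i=0}^n\int_{X\cdot\dv s_0\cdots\dv s_{i-1}}
\log\|s_i\|\ c_1(L_{i+1})\wedge\dots\wedge c_1(L_n).
$$
This is the opposite of the local height. By \cite[Thm.~1.4.17]{BPS}:
\begin{itemize}
\item[(a)] it is symmetric and multilinear in the pairs $(L_i,s_i)$;
\item[(b)] pulling back by a generically finite morphism multiplies it by the
degree, provided that both sides are defined;
\item[(c)] multiplying the metric of $L_i$ by $e^{-g}$ decreases it by
$\int_X g\bigwedge_{j\ne i}c_1(L_j)$;
\item[(d)] multiplying $s_0$ by a rational function $q$ increases it by
$\sum m_\xi\log|q(\xi)|$, where $\sum m_\xi\,\xi=\dv s_1\cdots\dv s_n$.
\end{itemize}

In the toric case, $X$ is a smooth projective toric variety whose fan refines the
normal fan of $Q$, and $L$ is the line bundle attached to $Q$. It has degree
$\Vol(Q)$ and is generated by the sections $x^a$, $a\in\cA$. Let
$\sigma_Q(u):=\max_{a\in Q}\langle a,u\rangle$. Each convex function $\varphi$ on
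$\R^n$ with $\varphi-\sigma_Q$ bounded defines a semipositive metric on $L$ by
$$
\|f\|_\varphi^2(x):=|f(x)|^2e^{-\varphi(u)},\qquad u=(\log|x_1|^2,\dots,\log|x_n|^2).
$$
The probability measure $\mu_\varphi:=c_1(L)^n/\Vol(Q)$ is carried by
$(\C^\times)^n$ and is invariant under the compact torus. Its image $\nu_\varphi$
under $x\mapsto u$ is the normalized real Monge--Amp\`ere measure of $\varphi$
\cite[Thms.~4.8.1 and 4.8.11]{BPS}. The choice $\varphi=\sigma_Q$ gives the
{\em canonical metric}, for which $\mu_\varphi$ is the Haar measure of the compact
torus. Write $\varphi^*$ for the Legendre transform, and $\av_Q$ for the average
over $Q$ with respect to the Lebesgue measure. For generic $f_i\in\C^\cA$ we have
\begin{equation}\label{toric}
2\,[f_0,\dots,f_n]_\varphi=\log|\Res_\cA(f_0,\dots,f_n)|^2+(n+1)\Vol(Q)\,\av_Q\varphi^*,
\end{equation}
see the appendix.

\smallskip

Let $\Delta:=\{p\in\R_{\ge0}^{n+1}\,;\,\sum_i p_i=1\}$. We will use the
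beta integral
\begin{equation}\label{beta}
(n+1)\,\av_\Delta(p_i\log p_i)=-\sum_{j=2}^{n+1}\frac1j=\kappa_n-\log(n+1).
\end{equation}
For a continuous function $\theta:\Delta\to\R$ set
$$
G_\theta(y):=\max_{p\in\Delta}\big(\langle p,y\rangle-\theta(p)\big).
$$
With the convention $0\cdot(-\infty)=0$, this is a continuous real function on
$[-\infty,\infty)^{n+1}\setminus\{(-\infty,\dots,-\infty)\}$, nondecreasing in
each variable.

\begin{lem}\label{energy}
Let $X$ be an irreducible complex projective variety of dimension $n\ge 0$. Let
$L$ be a line bundle of degree $V>0$ with a semipositive metric, and set
$\mu:=c_1(L)^n/V$. Let $f_i$ be global sections of $L^{\otimes d_i}$, with
$d_i\ge1$ for $i=0,\dots,n$, whose divisors meet properly, and set
$y_i:=d_i^{-1}\log\|f_i\|^2$. Then, for every continuous $\theta:\Delta\to\R$,
$$
2\,[f_0,\dots,f_n]\le(n+1)\,d_0\cdots d_n\,V\,
\Big(\int_XG_\theta(y_0,\dots,y_n)\,d\mu+\av_\Delta\theta\Big).
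$$
\end{lem}

\begin{lem}\label{convex}
For every convex body $Q\subset\R^n$ there is a smooth function $\varphi$ on
$\R^n$, with positive definite Hessian and with $\varphi-\sigma_Q$ bounded, such
that
$$
\log\int_{\R^n}e^{\langle a,u\rangle-\varphi(u)}\,d\nu_\varphi(u)\le
\av_Q\varphi^*-\kappa_n\qquad\text{for all }a\in Q .
$$
\end{lem}

Applied to the canonical metric, Lemma~\ref{energy} gives Hadamard's inequality
with a loss of $\kappa_n$. Lemma~\ref{convex} says that another metric, namely a
K\"ahler--Einstein one, wins back this loss for every polytope. For the simplex
it does so with nothing to spare.

Several ingredients are borrowed. The first lemma combines the concavity of the
Monge--Amp\`ere energy \cite{BBo} with the link between resultants and pull-backs
of metrics found in \cite{DR}, \cite{BBo}. The second one uses the existence
theorem of Berman and Berndtsson \cite{BBe}, which extends that of Wang and Zhu
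\cite{WZ}. It also uses Pr\'ekopa's theorem in the manner of \cite{BBe},
\cite{CK}, and the familiar passage from a convex body to the exponential measure
on the cone over it, as in \cite{Kla}.

\smallskip

We first deduce the stated results from the lemmas.

\begin{Proof}{Proof of Theorem~\ref{main}.--}
By homogeneity we may assume that $\|f_i\|_2=1$ for all $i$. We may also assume
that the resultant is nonzero, so that the $f_i$ have no common zero on $X$. Take
$\varphi$ as in Lemma~\ref{convex}. For $\theta(p)=\sum_i p_i\log p_i$ we have
$G_\theta(y)=\log\sum_i e^{y_i}$. Hence Lemma~\ref{energy}, (\ref{toric}) and
(\ref{beta}) give
\begin{equation}\label{chain}
\frac{\log|\Res_\cA(f_0,\dots,f_n)|^2}{(n+1)\Vol(Q)}\le
\int_X\log\Big(\frac1{n+1}\sum_{i=0}^n\|f_i\|_\varphi^2\Big)d\mu_\varphi
+\kappa_n-\av_Q\varphi^* .
\end{equation}
This holds for generic systems, and by continuity for all systems without common
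zeros. Since $\mu_\varphi$ is invariant under the compact torus, the monomials
are orthogonal for it. Thus
$$
\int_X\|f_i\|_\varphi^2\,d\mu_\varphi=
\sum_{a\in\cA}|f_{ia}|^2\int e^{\langle a,u\rangle-\varphi(u)}d\nu_\varphi
\le\exp(\av_Q\varphi^*-\kappa_n).
$$
By Jensen's inequality the right-hand side of (\ref{chain}) is at most $0$, which
proves the bound.

Suppose that equality holds. Then it holds in Jensen's inequality. As
$\mu_\varphi$ has full support, $\sum_i\|f_i\|^2_\varphi$ is constant. Setting
$F_a:=(f_{0a},\dots,f_{na})\in\C^{n+1}$, we find that
$$
\sum_i|f_i(x)|^2=\sum_{a,b\in\cA}\langle F_a,F_b\rangle\,x^a\,\overline x^{\,b}
$$
is invariant under the compact torus. The functions $x^a\overline x^{\,b}$ are
linearly independent, so the vectors $F_a$ are pairwise orthogonal, and at most
$n+1$ of them are nonzero. On the other hand $F_a\ne0$ for each vertex $a$ of $Q$,
since otherwise the $f_i$ would all vanish at a fixed point of the torus. Hence
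$Q$ is a simplex, with vertices $a_0,\dots,a_n$ say, and
$f_i=\sum_jM_{ij}\,x^{a_j}$ for some matrix $M$.

For any system of this form, the resultant equals $\det(M)^{\Vol(Q)}$ times
$\Res_\cA(x^{a_0},\dots,x^{a_n})$. The last factor is a nonzero integer, and so it
is $\pm1$ by the bound just proved. Therefore equality holds exactly when the
rows of $M$ are orthogonal.
\end{Proof}

\begin{Proof}{Proof of Corollaries~\ref{height} and \ref{roots}.--}
If $U^\alpha$ occurs in $\Res_\cA$, then $\sum_a\alpha_{ia}=\Vol(Q)$ for each $i$.
So $|\Res_\cA|\le1$ on the set where $|U_{ia}|^2=\alpha_{ia}/\Vol(Q)$ for all
$i,a$, and Cauchy's inequality gives the bound for the coefficient. The logarithm
of this bound is $\Vol(Q)/2$ times the sum of the entropies of the $n+1$
probability vectors $(\alpha_{ia}/\Vol(Q))_a$. Each of these has at most
$\min\{\#\cA,\Vol(Q)\}$ nonzero entries, whence the bound for the height. The
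bound for the Mahler measure is obtained by integrating Theorem~\ref{main}.

For Corollary~\ref{roots}, consider
$R(t):=\Res_{\pi(\cA)}(f_1(\cdot,t),\dots,f_n(\cdot,t))\in\Z[t^{\pm1}]$. By
Bernstein's theorem, the hypothesis means that no facet resultant of the system
vanishes. In this case $R$ is a nonzero monomial times
$\prod_\xi(t-\xi_n)^{m_\xi}$ \cite[Thm.~1.4]{DS}. By Theorem~\ref{main},
$$
\sum_\xi m_\xi\,\widehat h(\xi_n)\le m(R)\le
\Vol(\pi(Q))\sum_{i=1}^n\int_{|t|=1}\log\|f_i(\cdot,t)\|_2 ,
$$
where the integral is for the Haar probability measure. We conclude by Jensen's
inequality, as the mean of $\|f_i(\cdot,t)\|_2^2$ is $\|f_i\|_2^2$.
\end{Proof}

\begin{Proof}{Proof of Theorems~\ref{degrees} and \ref{bezout}.--}
We first show that, in the setting of Lemma~\ref{energy},
\begin{equation}\label{L2}
\frac{2\,[f_0,\dots,f_n]}{d_0\cdots d_n}\le
\sum_{i=0}^n\frac1{d_i}\int_X\big(\|f_i\|^2-1+\kappa_n\big)\,c_1(L)^n .
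\end{equation}
For $\varepsilon>0$, let $\tau$ be the image of $\mu$ under the map
$X\to\R^{n+1}$ with coordinates $d_i^{-1}\log(\|f_i\|^2+\varepsilon)$. It has
compact support. As $G_\theta$ is nondecreasing, the integral in
Lemma~\ref{energy} is at most $\int G_\theta\,d\tau$. By Kantorovich duality
\cite[Thm.~1.3]{Vil},
$$
\inf_\theta\Big(\int G_\theta\,d\tau+\av_\Delta\theta\Big)=
\max_\Pi\int\langle p,y\rangle\,d\Pi(p,y),
$$
where $\Pi$ runs over the couplings of the uniform probability measure on
$\Delta$ with $\tau$. Now apply the inequality $qt\le q\log q-q+e^t$ with
$q=(n+1)\,p_i$ and $t=d_i\,y_i$. By (\ref{beta}), every coupling satisfies
$$
(n+1)\int p_i\,y_i\,d\Pi\le
\frac1{d_i}\Big(\kappa_n-1+\int_X\|f_i\|^2\,d\mu+\varepsilon\Big).
$$
Summing over $i$ and letting $\varepsilon\to0$ we get (\ref{L2}).

For Theorem~\ref{degrees} we may suppose that the $f_i$ are generic and that
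$\|f_i\|_2=1$. We apply (\ref{L2}) to the canonical metric. Then
$\int\|f_i\|^2d\mu=1$, and the result follows from the identity (\ref{can}) in the
appendix.

\smallskip

We turn to Theorem~\ref{bezout}. Set $\omega:=c_1(\cO(1))$,
$X_i:=X\cdot\dv f_1\cdots\dv f_i$ and
$$
S(X):=\sum_{i=1}^r\frac1{d_1\cdots d_i}\int_{X_{i-1}(\C)}\log\|f_i\|\ \omega^{n-i+1}.
$$
Since $f_i$ has integer coefficients, the B\'ezout formula for heights
\cite[Sec.~3.2]{BGS}, \cite[Ch.~1]{BPS} gives
$h(X_i)\le d_i\,h(X_{i-1})+\int_{X_{i-1}(\C)}\log\|f_i\|\,\omega^{n-i+1}$. Hence
$h(X_r)\le d_1\cdots d_r\,(h(X)+S(X))$. We claim that
\begin{equation}\label{S}
2\,S(X)\le\sum_{i=1}^r\frac1{d_i}\int_X\big(\|f_i\|^2-1+\kappa_{r-1}\big)\,\omega^n
\end{equation}
for every effective complex cycle $X$ of dimension $n\ge r-1$ and all complex
forms $f_i$ meeting it properly. Multiplying $f_i$ by $t>0$ adds
$\deg X\,\log(t)/d_i$ to $S(X)$. So the theorem follows by applying (\ref{S}) to
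the forms $f_i/\|f_i\|_{L^2(X)}$.

Both sides of (\ref{S}) are continuous under uniform convergence of semipositive
metrics. For the left-hand side this follows from (c), because each integral in it
is a difference of local heights. A semipositive metric on $\cO(1)$ is a uniform
limit of smooth metrics with positive curvature. So by Tian's approximation
theorem \cite{Tia}, we may assume that some power $k$ of the metric is the
pull-back of the Fubini--Study metric under an embedding $\iota$ of $\P^M$ by forms
of degree $k$.

We now argue by induction on $n$. For $n=r-1$, (\ref{S}) is (\ref{L2}) summed over
the components of $X$. Let $n\ge r$, and let $H$ be a random hyperplane with
unitarily invariant law. Crofton's formula states that
$$
\E\int_{W\cdot\iota^*H}g\ \omega^{j-1}=k\int_Wg\ \omega^j
$$
for an effective cycle $W$ of dimension $j\ge1$ and a Borel function $g$ bounded
above. Almost surely the $f_i$ meet $X\cdot\iota^*H$ properly, and so (\ref{S})
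holds for this cycle. Taking expectations and dividing by $k$ gives (\ref{S}) for
$X$.

Finally, take $X=\P^{r-1}$ with the Fubini--Study metric and let the $f_i$ be the
coordinates. Then $h(X)=\frac r2\sum_{j=2}^r1/j$ and $\|f_i\|^2_{L^2(X)}=1/r$, so
both sides of the inequality in the theorem are $0$. Hence $\kappa_{r-1}$ is
optimal.
\end{Proof}

It remains to prove the lemmas.

\begin{Proof}{Proof of Lemma~\ref{energy}.--}
For $n=0$ both sides equal $\log\|f_0\|^2$, so let $n\ge1$. Set
$k:=d_0\cdots d_n$. The function $G_{k\theta}(y)=k\,G_\theta(y/k)$ is convex, it
differs from $\max_iy_i$ by a bounded function, and it increases by $t$ when $t$
is added to every coordinate. Hence
$$
\|z_i\|^2:=|z_i|^2\exp\big(-G_{k\theta}(\log|z_0|^2,\dots,\log|z_n|^2)\big)
$$
defines a semipositive toric metric on $\cO(1)$ over $\P^n$. The Legendre
transform of $G_{k\theta}$ is at most $k\theta$ on $\Delta$. For the standard
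simplex the resultant is the determinant, and (\ref{toric}) holds for every basis
of linear forms, by (d). Therefore
\begin{equation}\label{Pn}
2\,[z_0,\dots,z_n]\le(n+1)\,k\,\av_\Delta\theta .
\end{equation}

The $f_i$ have no common zero, so they define a morphism
$$
F:=(f_0^{k/d_0}:\dots:f_n^{k/d_n}):X\to\P^n
$$
with $F^*\cO(1)=L^{\otimes k}$. It is generically finite of degree $k^nV$. Set
$g:=G_\theta(y_0,\dots,y_n)$, a continuous function on $X$. The metric
$\|\cdot\|':=\|\cdot\|\,e^{-g/2}$ on $L$ is the $k$-th root of the pull-back by $F$
of the above metric. In particular it is semipositive. We mark with a prime the
objects attached to it. By (a) and (b),
$$
\Big(\prod_{i=0}^n\frac k{d_i}\Big)\,[f_0,\dots,f_n]'=k^n\,V\,[z_0,\dots,z_n].
$$
The product on the left is $k^n$, and so (\ref{Pn}) yields
\begin{equation}\label{prime}
2\,[f_0,\dots,f_n]'\le(n+1)\,k\,V\,\av_\Delta\theta .
\end{equation}

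Let $\omega$ and $\omega'$ be the curvature currents of the two metrics on $L$.
Changing the metric in one argument at a time, we obtain from (c) that
\begin{equation}\label{change}
2\,[f_0,\dots,f_n]-2\,[f_0,\dots,f_n]'=
k\sum_{j=0}^n\int_Xg\ (\omega')^j\wedge\omega^{n-j}.
\end{equation}
We claim that each of these integrals is at most $\int_Xg\,\omega^n=V\int_Xg\,d\mu$.
This holds for any two semipositive metrics with quotient $e^{-g/2}$. By uniform
approximation it is enough to check it for smooth ones, and we may replace $X$ by
a resolution of singularities. Then
$\omega'-\omega=\frac{i}{2\pi}\partial\overline\partial g$, and the form
$T:=\sum_{l<j}(\omega')^l\wedge\omega^{n-1-l}$ is closed and nonnegative. By
Stokes' formula,
$$
\int_Xg\,\big((\omega')^j\wedge\omega^{n-j}-\omega^n\big)=
\int_Xg\,\frac i{2\pi}\partial\overline\partial g\wedge T=
-\int_X\frac i{2\pi}\,\partial g\wedge\overline\partial g\wedge T\le0 .
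$$
The lemma follows from this claim, (\ref{prime}) and (\ref{change}).
\end{Proof}

\begin{Proof}{Proof of Lemma~\ref{convex}.--}
Set $N:=n+1$, let $b$ be the barycenter of $Q$ and put $P:=N\,(Q-b)$. As $P$ is a
convex body with barycenter $0$, by \cite[Thm.~1.1]{BBe} there is a smooth convex
function $\Psi$ on $\R^n$ such that $\det\nabla^2\Psi=e^{-\Psi}$, the gradient
$\nabla\Psi$ is a diffeomorphism onto the interior of $P$, and $\Psi-\sigma_P$ is
bounded. We take
$$
\varphi(u):=\Psi(u)/N+\langle b,u\rangle .
$$
Then $\nu:=\nu_\varphi$ is proportional to $e^{-\Psi}du$, and $\nabla\varphi$ sends
it to the uniform probability measure on $Q$. After translating the argument of
$\Psi$ we may assume that $\int u\,d\nu=0$. Integration by parts gives
$\int\langle\nabla\Psi,u\rangle\,d\nu=n$, and hence
\begin{equation}\label{avg}
\av_Q\varphi^*=\int\big(\langle\nabla\varphi,u\rangle-\varphi\big)\,d\nu
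=\frac nN-\int\varphi\,d\nu .
\end{equation}

\smallskip

We pass to the open cone $K:=\{t\,(q,1)\,;\,t>0,\ q\in\operatorname{int}Q\}\subset\R^N$.
For $z=(u,s)\in\R^n\times\R$ set $\Phi(z):=e^{s+\varphi(u)}$. This function has
positive definite Hessian, and $\nabla\Phi=\Phi\cdot(\nabla\varphi,1)$ is a
diffeomorphism from $\R^N$ onto $K$. Put $\beta:=N\,(b,1)$. Let $\eta$ be the
probability measure proportional to $e^{\langle\beta,z\rangle-\Phi(z)}dz$, and let
$\E$ be the corresponding expectation. In the coordinates $u$ and $R:=\Phi(z)$,
$$
e^{\langle\beta,z\rangle-\Phi(z)}\,dz=e^{-\Psi(u)}\,R^{\,n}\,e^{-R}\,du\,dR .
$$
So $u$ and $R$ are independent, $u$ has law $\nu$, and $R$ has a gamma law with
$\E R=N$ and $\E\log R=\sum_{j=1}^n1/j-\gamma$. It also follows that the image
$\rho$ of $\eta$ under $\nabla\Phi$ has density proportional to $e^{-w_N}$ at
$w\in K$.

Fix $a\in Q$ and set $\alpha:=(a,1)$. This vector lies in the closure of $K$, and so
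\begin{equation}\label{memory}
\rho(B+t\,\alpha)=e^{-t}\rho(B)\qquad\text{for all Borel sets }B\subset K\text{ and all }t\ge0 .
\end{equation}
Consider $Y(z):=e^{\langle\alpha,z\rangle}=R\,e^{\langle a,u\rangle-\varphi(u)}$.
The last exponent is bounded above and has at most linear growth, so both $Y$ and
$\log Y$ are integrable. We will prove that
\begin{equation}\label{reverse}
\log\E Y\le\E\log Y+\gamma .
\end{equation}
This is enough. Indeed, (\ref{reverse}) reads
$$
\log N+\log\int e^{\langle a,u\rangle-\varphi}\,d\nu\le\sum_{j=1}^n\frac1j-\int\varphi\,d\nu ,
$$
and by (\ref{avg}) the right-hand side equals $\av_Q\varphi^*+\sum_{j=2}^N1/j$.

\smallskip

For $\lambda\ge0$ set
$$
\Phi_\lambda:=\Phi+\lambda\,Y,\qquad\ell(\lambda):=\E\,e^{-\lambda Y},\qquad
I(\lambda):=\int_0^\lambda\frac{1-\ell(t)}{t}\,dt .
$$
For $w\in K$, the function $\Phi-\langle w,\cdot\rangle$ is strictly convex and has
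a critical point, so it tends to $+\infty$ at infinity. Then so does
$\Phi_\lambda-\langle w,\cdot\rangle$. Hence the equation $\nabla\Phi_\lambda(z)=w$
has a unique solution $z_\lambda(w)$. It depends smoothly on $(\lambda,w)$, and
\begin{equation}\label{deriv}
\partial_\lambda\Phi_\lambda^*(w)=-Y(z_\lambda(w)).
\end{equation}
We will estimate $\int(\Phi_\lambda^*-\Phi^*)\,d\rho$ from both sides.

\smallskip

For the upper estimate, let $t>0$ and let $w\in K$ satisfy $Y(z_0(w))>t$. Put
$z:=z_0(w)$ and $z':=z_\lambda(w+\lambda t\alpha)$, so that
$$
\nabla\Phi(z')-\nabla\Phi(z)=\lambda\,\big(t-Y(z')\big)\,\alpha .
$$
If we had $Y(z')\le t$, then $\langle\alpha,z'-z\rangle<0$. This would give
$z'\neq z$ and $\langle\nabla\Phi(z')-\nabla\Phi(z),z'-z\rangle\le0$, against the
strict convexity of $\Phi$. Thus
$$
\{Y\circ z_0>t\}+\lambda t\,\alpha\ \subset\ \{Y\circ z_\lambda>t\},
$$
and (\ref{memory}) implies that
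$\rho\{Y\circ z_\lambda>t\}\ge e^{-\lambda t}\,\eta\{Y>t\}$. Integrating in $t$ we
get $\int Y\circ z_\lambda\,d\rho\ge(1-\ell(\lambda))/\lambda$ for all $\lambda>0$.
Now fix $\lambda>0$ and set $g:=\Phi_\lambda^*-\Phi^*$, which is a nonpositive
function on $K$. By (\ref{deriv}) and Tonelli's theorem,
\begin{equation}\label{upper}
\int_Kg\,d\rho\le-I(\lambda).
\end{equation}

\smallskip

For the lower estimate, consider for $0\le t\le1$
$$
\Theta_t(z):=\sup_{w\in K}\big(\langle w,z\rangle-\Phi^*(w)-t\,g(w)\big).
$$
This is a convex function of $(t,z)$, being a supremum of affine ones. We have
$\Theta_0=\Phi$ and $\Theta_1\le\Phi_\lambda$, and the choice $w=\nabla\Phi(z)$
shows that $\Theta_t\ge\Phi-t\,g\circ\nabla\Phi$. By Pr\'ekopa's theorem
\cite{Pre}, marginals of log-concave functions are log-concave. Hence
$$
\Lambda(t):=\log\E\,e^{\Phi-\Theta_t}=
\log\int e^{\langle\beta,z\rangle-\Theta_t(z)}\,dz+\text{constant}
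$$
is concave, and $\Lambda(0)=0$. For $0<t\le1$ we get
$$
\log\ell(\lambda)\le\Lambda(1)\le\frac{\Lambda(t)}t\le
\frac1t\log\int_Ke^{tg}\,d\rho\le\int_K\frac{e^{tg}-1}{t}\,d\rho .
$$
As $t\to0$, the last integrand is nonpositive and decreases to $g$. By monotone
convergence and (\ref{upper}),
\begin{equation}\label{ode}
\ell(\lambda)\le e^{-I(\lambda)}\qquad\text{for all }\lambda>0 .
\end{equation}

\smallskip

Since $\lambda I'=1-\ell$, the inequality (\ref{ode}) says that
$$
\frac d{d\lambda}\,\frac{e^{I(\lambda)}-1}\lambda=
\frac{1-\ell(\lambda)\,e^{I(\lambda)}}{\lambda^2}\ge0 .
$$
The nondecreasing function $(e^{I(\lambda)}-1)/\lambda$ tends to $\E Y$ as
$\lambda\to0$. To find its limit at infinity we use the classical identity
$$
\int_0^x\frac{1-e^{-t}}t\,dt=\log x+\gamma+\int_x^\infty\frac{e^{-t}}t\,dt .
$$
For $x=\lambda Y$, the expectation of the left-hand side is $I(\lambda)$. The last
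term is then integrable, and it decreases to $0$ as $\lambda\to\infty$. Hence
$I(\lambda)-\log\lambda\to\E\log Y+\gamma$, and the limit in question is
$\exp(\E\log Y+\gamma)$. Comparing the two limits proves (\ref{reverse}).
\end{Proof}

We illustrate these results in three cases.

\begin{exmpl}{\it Macaulay resultants.}
Let $f_0,\dots,f_n$ be forms of degree $d$ in $x_0,\dots,x_n$. Theorem~\ref{main}
states that
$$
|\Res(f_0,\dots,f_n)|\le\big(\|f_0\|_2\cdots\|f_n\|_2\big)^{d^n},
$$
with equality for orthogonal combinations of $x_0^d,\dots,x_n^d$. For three
ternary quadrics, Corollary~\ref{height} bounds the coefficients by $4^6=4096$,
where \cite{Som04} gives $6^{12}=2\,176\,782\,336$.

In this case one can use $\varphi(u)=\log(1+\sum_je^{du_j})$ in (\ref{chain}).
Then $\av_Q\varphi^*=\kappa_n-\log(n+1)$, and the monomial
$x_0^{a_0}\cdots x_n^{a_n}$ has squared $L^2$-norm
$$
\av_\Delta\prod_{j=0}^np_j^{a_j/d}=\frac1{n+1}\prod_{j=0}^n\Gamma(1+a_j/d).
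$$
So the inequality remains true when $\|f_i\|_2^2$ is replaced by the smaller
quantity $\sum_a|f_{ia}|^2\prod_j\Gamma(1+a_j/d)$.
\end{exmpl}

\begin{exmpl}{\it Discriminants.}
Let $F$ be a form of degree $d\ge2$ in $x_0,\dots,x_n$ with $\|F\|_2=1$. Up to a
constant factor, its discriminant is the resultant of its partial derivatives. We
have $\sum_i\|\partial_iF\|_2^2=\sum_a|F_a|^2\sum_ia_i^2\le d^2$, with equality only
if $F$ is a combination of pure powers. Theorem~\ref{main} and the inequality of
arithmetic and geometric means give
$$
|\Res(\partial_0F,\dots,\partial_nF)|\le\Big(\frac{d}{\sqrt{n+1}}\Big)^{(n+1)(d-1)^n},
$$
with equality exactly when $F=\sum_j\zeta_j\,x_j^d/\sqrt{n+1}$ with $|\zeta_j|=1$.
Thus, in every degree and dimension, the modulus of the discriminant is maximal on
the unit sphere precisely at the Fermat forms.
\end{exmpl}

\begin{exmpl}{\it Heights of toric varieties.}
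By \cite[Thm.~5.2.5]{BPS}, the Fubini--Study height of $X_\cA$ is
$-\frac{n+1}2\Vol(Q)\av_Q\psi^*$, where $\psi(u):=\log\sum_{a\in\cA}e^{\langle a,u\rangle}$.
Take $\varphi$ as in Lemma~\ref{convex}. Since
$\psi^*\circ\nabla\varphi\ge\varphi^*\circ\nabla\varphi+\varphi-\psi$, Jensen's
inequality gives
$$
\av_Q\psi^*\ge\av_Q\varphi^*-\log\int e^{\psi-\varphi}\,d\nu_\varphi\ge\kappa_n-\log(\#\cA).
$$
Hence
$$
h(X_\cA)\le\frac{n+1}2\,\Vol(Q)\,\big(\log(\#\cA)-\kappa_n\big),
$$
with equality for $\P^n$. Without the term $\kappa_n$, this is the bound derived in
\cite{Som05} from Zhang's theorem on successive minima. So the normalized gap in
Zhang's upper bound is smallest, among all the varieties $X_\cA$ of dimension $n$,
for the projective space.
\end{exmpl}

\begin{rem}
It is natural to ask whether
$$
|\Res_{\cA_0,\dots,\cA_n}(f_0,\dots,f_n)|\le\prod_{i=0}^n\|f_i\|_2^{D_i}
$$
for every family of supports, $D_i$ being the degree of the resultant in $U_i$. We
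have not proved this. It holds for $n=1$ by Sylvester's formula, for equal supports
by Theorem~\ref{main}, and for proportional Newton polytopes up to the constant in
Theorem~\ref{degrees}. The proof of Lemma~\ref{energy} needs powers of the $f_i$ to
define a morphism to $\P^n$, and there is no such morphism for general mixed
supports.
\end{rem}

\section*{Appendix: The resultant as a local height}

The identity (\ref{toric}) is known to specialists. We include a derivation, because
Theorem~\ref{main} leaves no room for an undetermined constant.

Let $\cA_0,\dots,\cA_n\subset\Z^n$ be arbitrary nonempty finite sets. We use the
resultant as normalized in \cite{DS}. It agrees with the classical one when the
family is essential and affinely generates $\Z^n$, as is the case in all the
statements above. Let $X$ be a smooth projective toric variety whose fan refines
the normal fans of all the $\Conv(\cA_i)$, and give the associated line bundles
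$L_i$ their canonical metrics. We claim that, for generic $f_i\in\C^{\cA_i}$,
\begin{equation}\label{can}
[f_0,\dots,f_n]=\log|\Res_{\cA_0,\dots,\cA_n}(f_0,\dots,f_n)| .
\end{equation}

For $n=0$ both sides are $\log|f_0|$. Let $n\ge1$. For the primitive generator $v$
of a ray of the fan, let $X_v$ be the corresponding invariant divisor and set
$e_v:=-\min_{a\in\cA_0}\langle v,a\rangle$. Let $\cA_{i,v}$ be the subset of $\cA_i$
where $v$ is minimal, and $f_{i,v}$ the corresponding part of $f_i$. The Poisson
formula \cite[Thm.~1.1]{DS} reads
$$
\Res_{\cA_0,\dots,\cA_n}(f_0,\dots,f_n)=\pm\prod_v
\Res_{\cA_{1,v},\dots,\cA_{n,v}}(f_{1,v},\dots,f_{n,v})^{e_v}\,\prod_\xi f_0(\xi)^{m_\xi},
$$
where $\xi$ runs over the common zeros of $f_1,\dots,f_n$, all of which lie in
$(\C^\times)^n$.

The Laurent polynomial $1$ is a rational section $s_0$ of $L_0$, with divisor
$\sum_ve_v\,X_v$. By (d),
$$
[f_0,\dots,f_n]=[s_0,f_1,\dots,f_n]+\sum_\xi m_\xi\log|f_0(\xi)| .
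$$
The measure $c_1(L_1)\wedge\dots\wedge c_1(L_n)$ is dominated by
$c_1(L_1\otimes\dots\otimes L_n)^n$. So it is carried by the compact torus, where
$\|s_0\|=1$. From the definition of the bracket we then get
$$
[s_0,f_1,\dots,f_n]=\sum_ve_v\,\big[f_1|_{X_v},\dots,f_n|_{X_v}\big].
$$
Each $X_v$ is a smooth projective toric variety of dimension $n-1$. On it, $L_i$
restricts to the line bundle of $\Conv(\cA_{i,v})$ with its canonical metric, and
$f_i$ restricts to $f_{i,v}$. Hence (\ref{can}) follows by induction.

Finally, in the unmixed case, replacing the canonical metric by
$\|\cdot\|_\varphi$ adds $\frac12\,(n+1)!\int_Q\varphi^*$ to the bracket. This is
\cite[Thm.~5.1.6]{BPS}, the roof function of $\|\cdot\|_\varphi$ being
$-\varphi^*/2$. Together with (\ref{can}), it gives (\ref{toric}).

\end{document}
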